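\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.1in]{geometry}
\usepackage[all]{xy}
\usepackage{tikz}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}
\newcommand{\LV}{\mathscr{L}_V}

\title{A Short Proof of the Realization Theorem for Thompson's Group $V$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jones showed that every link in $S^3$ arises from an element of Thompson's group $F$. Chrisman, Liles, and Molander extended his construction to $V$. They proved that $V$ produces all checkerboard colorable virtual links and that its oriented subgroup $\vec V$ produces all oriented almost classical links. We give a short proof of both theorems by writing the group element down directly from an arbitrary Tait graph. Its trees have one leaf for each vertex of the graph and at most five for each edge.
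\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

Elements of Thompson's groups $F\subset T\subset V$ are described by two binary trees and a matching of their leaves. In \cite{Jon17}, Jones turned the trees of an element of $F$ into a link diagram and proved that every link is obtained in this way. Aiello \cite{Aie20} proved the corresponding statement for oriented links. For $V$ the matching is arbitrary, so the diagram need not be planar. Chrisman, Liles, and Molander \cite{CLM} interpreted it as a virtual link diagram. This gives a map $\LV$ from $V$ to \emph{checkerboard colorable (CC)} virtual link types, and their main theorem says that $\LV$ is onto. We give a new proof, which also yields a count of leaves.

\begin{thm}\label{thmA}
If $L$ is a CC virtual link type, then $L=\LV(g)$ for some $g\in V$. If $L$ has a virtual Tait graph with $p$ vertices, none of them isolated, $c_+$ positive edges, and $c_-$ negative edges, then $g$ can be chosen so that each tree of its reduced triple has $p+3c_++5c_-$ leaves.
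\end{thm}

The same construction proves their second realization theorem, which concerns \emph{almost classical (AC)} links and the oriented subgroup $\vec V\subset V$.

\begin{thm}\label{thmB}
If $L$ is an oriented AC virtual link type, then $L=\LV(g)$ as oriented link types for some $g\in\vec V$.
\end{thm}

The proof in \cite[Section 3.3]{CLM} normalizes a drawing of a Tait graph in three stages. First, the graph is moved from a surface of minimal genus into a standard position along the $x$-axis. Next, its defects are repaired by the four-case procedure of \cite[Lemma 5.3.13]{Jon17}. Last, a sorting algorithm permutes the vertices until the upper half of the graph is planar, and one must show that this algorithm terminates and creates no new defects. The oriented case also needs the moves of \cite{Aie20}.

None of these stages is used here. We allow pairs of \emph{forests} in place of pairs of trees. A pair of forests representing $L$ can be read off from any Tait graph by a table with three rows (Lemma \ref{lem:table}). The trees of each forest are then grafted together, and each graft changes the diagram by one Reidemeister 2 move and detours (Lemma \ref{lem:graft}).

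Several ingredients come from earlier work. The Tait graph of a tree and the moves of Lemma \ref{lem:moves} are those used by Jones \cite{Jon17}. So is the idea of supplying missing edges by pendant vertices and canceling pairs. Edges are subdivided in \cite{Jon17,GS,CLM}, and detour moves are used to avoid edges of the wrong sign in the example of \cite[Section 3.4]{CLM}. Tree operations that produce split unions of classical links appear, for instance, in \cite{Ter}. For $F$, a linear bound on the number of leaves is due to Golan and Sapir \cite{GS}. The new point is the explicit pair of forests, which removes the need for a normal form.

Section \ref{sec:background} fixes conventions for trees, virtual links, and Tait graphs. Section \ref{sec:real} recalls the map $\LV$, proves Theorem \ref{thmA}, and gives an example. Theorem \ref{thmB} is proved in Section \ref{sec:oriented}, and Section \ref{sec:questions} records two questions.

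\section{Background}\label{sec:background}

The material in this section is standard. Section \ref{sec:V} sets up a notation for elements of $V$. Sections \ref{sec:virtual} and \ref{sec:tait} recall virtual links and their Tait graphs.

\subsection{Thompson's group $V$}\label{sec:V}
A \emph{tree} is a finite planar rooted binary tree whose leaves are labeled by distinct letters. A \emph{subtree} consists of a node and all of its descendants. We write $x$ for the tree with the single leaf $x$, and $AB$ for the tree with left subtree $A$ and right subtree $B$. Products associate to the left, so $ABC=(AB)C$. The \emph{head} of a tree is its leftmost letter. A tree with head $x$ can be written uniquely as $xA_1\cdots A_r$ with $r\geq 0$.

Two trees $T_+,T_-$ on the same set of letters determine a triple $(T_+,T_-,\sigma)$, where $\sigma$ matches leaves with equal labels. A \emph{canceling caret} is a two-leaf subtree $xy$ that occurs in both trees, and the triple is \emph{reduced} if there is none. Up to renaming letters, reduced triples are in bijection with the elements of $V$ \cite{CFP}.

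\subsection{Virtual links}\label{sec:virtual}
A \emph{virtual link type} is a class of planar diagrams with classical and virtual crossings, modulo the Reidemeister moves $\Omega1,\Omega2,\Omega3$ and detour moves \cite{Kau}. A detour move redraws an arc that meets no classical crossing. Hence the type of a diagram depends only on its classical crossings, on which of their ends are joined to which, and on the number of components without classical crossings. A link diagram $D$ on a closed oriented surface $\Sigma$ supplies the same data, so it also represents a virtual link type \cite{CKS}. A type is \emph{CC} if it has such a representative with $[D]=0$ in $H_1(\Sigma;\mathbb Z_2)$. An oriented type is \emph{AC} if it has one with $[D]=0$ in $H_1(\Sigma;\mathbb Z)$.

\subsection{Virtual Tait graphs}\label{sec:tait}
A \emph{virtual Tait graph} $G$ is a finite graph with a sign on each edge and a cyclic order on the half-edges at each vertex. It may be disconnected and may have loops and multiple edges. Draw disjoint discs in the plane for the vertices. For each edge, attach a band with one half-twist of the given sign, so that the cyclic orders are read counterclockwise. Let bands cross one another virtually. The boundary is a virtual link diagram. By Section \ref{sec:virtual}, its type $L(G)$ does not depend on the drawing.

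The first lemma goes back to \cite{CP}; see also \cite{DJK}.

\begin{lemma}\label{lem:tait}
Every CC virtual link type is $L(G)$ for some $G$ without isolated vertices.
\end{lemma}

\begin{proof}
Take a diagram $D\subset\Sigma$ with $[D]=0$ in $H_1(\Sigma;\mathbb Z_2)$. Its regions can be colored black and white so that each arc has one side of each color. Replace $\Sigma$ by a regular neighborhood of $D$ with its boundary circles capped by discs. This keeps the link type and the coloring along $D$, and it makes every region a disc. Now $D$ bounds the black discs, joined by a half-twisted band at each crossing. These discs and bands are the vertices and edges of $G$. To avoid isolated vertices, first put a kink in any component of $D$ that meets no crossing.
\end{proof}

\begin{lemma}\label{lem:moves}
The following moves do not change $L(G)$.
\begin{enumerate}
\item[(M1)] Delete a vertex of degree one together with its edge.
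\item[(M2)] Take a path, possibly closed, whose interior vertices have degree two and whose signs sum to $\varepsilon=\pm1$. Replace it by one edge of sign $\varepsilon$.
\item[(M3)] Delete two edges $\delta,\delta'$ of opposite signs that both join vertices $x\neq y$, provided that $\delta'$ immediately follows $\delta$ at $x$ and immediately precedes $\delta$ at $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case, draw the half-twists concerned next to each other and keep the other bands away from them. Then (M1) is an $\Omega1$ move. In (M2) the path forms one long band, in which adjacent opposite half-twists cancel by $\Omega2$. In (M3), the condition on cyclic orders lets us draw the two bands in parallel with nothing between them. Their crossings then bound an empty bigon, which $\Omega2$ removes because the signs are opposite.
\end{proof}

\section{Construction and Realization of CC Virtual Links}\label{sec:real}

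Section \ref{sec:forests} recalls the definition of $\LV$ and applies it to forests. Theorem \ref{thmA} is proved in Section \ref{sec:proof} and illustrated in Section \ref{sec:example}.

\subsection{From forests to virtual links}\label{sec:forests}
Draw a tree in the upper half-plane with its leaves on the horizontal axis. From each internal node, run a middle strand down to the axis between the two subtrees of that node. From the root, run a strand around the left of the tree to the axis. Make each internal node a crossing, with the strand that joins its two children on top. This is Jones' tangle \cite{Jon17,Jon19}. Shade it in checkerboard fashion, leaving the unbounded region white. The shaded regions are discs, one meeting the axis immediately to the left of each leaf; see Figure \ref{fig:tangle}.

\begin{figure}[htb]
\begin{tikzpicture}[scale=0.8]
\fill[gray!30] (0,0)--(1,0)--(4,3)--(4,3.6)--(0,3.6)--cycle;
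\fill[gray!30] (2,0)--(3,0)--(5,2)--(4,3)--cycle;
\fill[gray!30] (4,0)--(5,0)--(4,1)--cycle;
\fill[gray!30] (6,0)--(7,0)--(5,2)--cycle;
\draw[dotted] (-0.5,0)--(7.5,0);
\draw (4,3)--(4,3.6)--(0,3.6)--(0,0) (4,3)--(2,0) (4,1)--(4,0) (5,2)--(6,0);
\draw[very thick] (1,0)--(4,3)--(7,0) (3,0)--(5,2) (4,1)--(5,0);
\fill (4,3) circle (2.5pt) (5,2) circle (2.5pt) (4,1) circle (2.5pt);
\node[below] at (1,0) {$w$};
\node[below] at (3,0) {$x$};
\node[below] at (5,0) {$y$};
\node[below] at (7,0) {$z$};
\node[right] at (4.1,1) {$\alpha_1$};
\node[right] at (5.1,2.1) {$\alpha_2$};
\node[right] at (4.1,3.1) {$\alpha$};
\end{tikzpicture}
\caption{The tree $w(xyz)$, in bold, and its shaded tangle. Dots mark crossings. The disc of $x$ meets $\alpha_1,\alpha_2,\alpha$ in counterclockwise order.}\label{fig:tangle}
\end{figure}

\begin{definition}\label{def:link}
A \emph{forest pair} $\Phi=(\Phi_+,\Phi_-)$ consists of two finite sets of trees on the same letters, each letter occurring once in $\Phi_+$ and once in $\Phi_-$. Place the shaded tangles of $\Phi_+$ side by side. Below them place those of $\Phi_-$, reflected in a horizontal line. For each letter, join its upper and lower shaded discs by an untwisted band, letting bands cross virtually. The virtual link type of the boundary is denoted $\mathscr L(\Phi)$.
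\end{definition}

When $\Phi$ is the pair of trees in the reduced triple of $g\in V$, this is the definition of $\LV(g)$ in \cite[Section 3.1]{CLM}.

\begin{lemma}\label{lem:dictionary}
We have $\mathscr L(\Phi)=L(\Gamma(\Phi))$, where $\Gamma(\Phi)$ is the following virtual Tait graph. Its vertices are the letters. Each subtree $AB$ of $\Phi_\pm$ gives an edge of sign $\pm$ between the heads of $A$ and $B$. If $xA_1\cdots A_r$ and $xB_1\cdots B_s$ are the largest subtrees with head $x$ in $\Phi_+$ and $\Phi_-$, then the cyclic order at $x$ is
\begin{equation}\label{eq:order}
\alpha_1,\dots,\alpha_r,\ \alpha,\ \beta,\ \beta_s,\dots,\beta_1 .
\end{equation}
Here $\alpha_i$ and $\beta_j$ come from $xA_1\cdots A_i$ and $xB_1\cdots B_j$. The edges $\alpha$ and $\beta$ come from the parents of the two largest subtrees, and each is omitted if that parent does not exist.
\end{lemma}

\begin{proof}
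The two discs and the band belonging to a letter together form one disc. At the crossing of a subtree $AB$, the shaded corners lie immediately to the left of the strands leading to $A$ and to $B$. Following left edges to the axis shows that these corners belong to the discs of the heads of $A$ and $B$. All upper crossings look alike with respect to the shading, so they have the same sign, which by convention is $+$. Reflection reverses the sign.

Now go counterclockwise around the upper disc of $x$, starting at the leaf $x$. We climb through the nodes $xA_1,\dots,xA_1\cdots A_r$. We then reach the parent of the last subtree and descend its middle strand, or descend the root strand if there is no parent. This gives $\alpha_1,\dots,\alpha_r,\alpha$. The lower disc is reflected, so its crossings follow in the reverse order.
\end{proof}

\subsection{Realizing CC virtual links}\label{sec:proof}
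Let $G$ be a virtual Tait graph without isolated vertices. Take as letters its vertices, its edges, its half-edges, and two more letters $a_e,b_e$ for each negative edge $e$. Define a forest pair $\Phi^G$ by the following table.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|c|c}
\text{for each} & \text{trees of }\Phi^G_+ & \text{trees of }\Phi^G_-\\ \hline
\text{vertex $v$ with half-edges $h_1,\dots,h_d$ in cyclic order} & vh_1\cdots h_d & v\\
\text{positive edge $e$ with half-edges $h,k$} & e & e(hk)\\
\text{negative edge $e$ with half-edges $h,k$} & e,\quad b_ea_e & (eh)(a_ek),\quad b_e
\end{array}
\]
Each letter occurs once in each forest. The trees of the two forests have the same heads, namely the letters $v$, $e$, and $b_e$.

\begin{lemma}\label{lem:table}
We have $\mathscr L(\Phi^G)=L(G)$. The graph $\Gamma(\Phi^G)$ has no multiple edges and no isolated vertices.
\end{lemma}

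\begin{proof}
Apply Lemma \ref{lem:dictionary}. The first row of the table joins $v$ to $h_1,\dots,h_d$ by positive edges, in this cyclic order. Adding the other two rows, we see that $\Gamma(\Phi^G)$ is obtained from $G$ by replacing each edge $e$, with ends $u$ and $v$ (possibly equal), by
\[
\vcenter{\xymatrix@R=1.4pc@C=2pc{
 & e\ar@{-}[d]^{-} & & \\
u\ar@{-}[r]_{+} & h\ar@{-}[r]_{-} & k\ar@{-}[r]_{+} & v}}
\qquad\text{if $e$ is positive,}
\]
\[
\vcenter{\xymatrix@R=1.4pc@C=2pc{
 & & & b_e\ar@{-}[d]^{+} & & \\
u\ar@{-}[r]_{+} & h\ar@{-}[r]_{-} & e\ar@{-}[r]_{-} & a_e\ar@{-}[r]_{-} & k\ar@{-}[r]_{+} & v}}
\qquad\text{if $e$ is negative.}
\]
This shows the second assertion. Delete the top vertex of each picture by (M1). The signs on the remaining path sum to the sign of $e$, so (M2) returns $G$.
\end{proof}

It remains to turn forests into trees. Suppose that each of the letters $x\neq y$ is the head of a tree of $\Phi_+$ and of a tree of $\Phi_-$. Let $Y_\pm$ be the tree of $\Phi_\pm$ with head $y$. To \emph{graft $y$ onto $x$} is to remove $Y_\pm$ from $\Phi_\pm$ and replace the leaf $x$ by the subtree $xY_\pm$, in both forests.

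\begin{lemma}\label{lem:graft}
Grafting $y$ onto $x$ adds to $\Gamma(\Phi)$ two edges between $x$ and $y$ that can be deleted by \textup{(M3)}. In particular, it does not change $\mathscr L(\Phi)$.
\end{lemma}

\begin{proof}
The subtree at each old node keeps its head, so the old edges and their cyclic orders are unchanged. The new subtrees $xY_\pm$ give edges $\delta_\pm$ of signs $\pm$ between $x$ and $y$. In the list \eqref{eq:order} at $x$ they are $\alpha_1$ and $\beta_1$, so $\delta_+$ immediately follows $\delta_-$. In the list at $y$ they are $\alpha$ and $\beta$, so $\delta_+$ immediately precedes $\delta_-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Lemma \ref{lem:tait}, $L=L(G)$ for some $G$ without isolated vertices. The trees of $\Phi^G_+$ and $\Phi^G_-$ have the same heads, and a graft removes the same head from both lists. So we may graft, in any order, until a pair of trees $(T_+,T_-)$ remains. By Lemmas \ref{lem:table} and \ref{lem:graft}, $\mathscr L(T_+,T_-)=L$. The number of letters is $p+3c_++5c_-$.

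Suppose that $xy$ were a canceling caret. Then $y$ would have exactly two edges in $\Gamma(T_+,T_-)$, both leading to $x$. Since $\Gamma(\Phi^G)$ has no multiple edges, one of them came from a graft. But that graft added two edges at $y$, and $y$ already had an edge in $\Gamma(\Phi^G)$. This is a contradiction. Hence $(T_+,T_-)$ gives the reduced triple of an element $g\in V$, and $\LV(g)=L$.
\end{proof}

\subsection{Example: a link on the torus}\label{sec:example}
Let $G$ have one vertex $v$ with half-edges $h_1,h_2,h_3,h_4$, a positive loop $e=\{h_1,h_3\}$, and a negative loop $f=\{h_2,h_4\}$. Then $L(G)$ is represented by curves of slopes $1$ and $-1$ on the torus, one lying above the other. The table gives
\[
\Phi^G_+=\{\,vh_1h_2h_3h_4,\ e,\ f,\ ba\,\},\qquad
\Phi^G_-=\{\,v,\ e(h_1h_3),\ (fh_2)(ah_4),\ b\,\}.
\]
Grafting $b$, then $f$, then $e$ onto $v$ produces
\[
T_+=v\,e\,f\,(ba)\,h_1h_2h_3h_4,\qquad
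T_-=v\,\bigl(e(h_1h_3)\bigr)\bigl((fh_2)(ah_4)\bigr)\,b .
\]
The permutation $\sigma$ sends $1,\dots,9$ to $1,2,5,9,7,3,6,4,8$.

\section{The Oriented Subgroup $\vec V$}\label{sec:oriented}

Section \ref{sec:vecV} recalls the definition of $\vec V$. Section \ref{sec:AC} proves Theorem \ref{thmB} by choosing the grafts suitably.

\subsection{Orientations and $2$-colorings}\label{sec:vecV}
A \emph{$2$-coloring} of $G$ gives each vertex a color $+$ or $-$ so that the ends of every edge have opposite colors. It orients the disc-band surface, and hence $L(G)$: the link runs counterclockwise around the $+$ discs and clockwise around the $-$ discs. Each move of Lemma \ref{lem:moves} restricts a $2$-coloring to a $2$-coloring, because the path in (M2) has odd length. The Reidemeister moves involved keep the direction of the link along the remaining discs, so the oriented link type is preserved.

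The shaded surface of a single tree $T$ has a unique orientation in which the leftmost disc is positive. Let $n(T)$ be the resulting sequence of signs of its discs. By definition \cite[Section 4.1]{CLM}, $\vec V$ consists of the reduced triples with $\sigma(n(T_+))=\pm n(T_-)$, and the link of such a triple is oriented by $n(T_+)$. Suppose that the trees of a reduced triple have the same head, and that $\Gamma(T_+,T_-)$ has a $2$-coloring in which this head is colored $+$. Then $n(T_+)$ and $n(T_-)$ both list the colors of the letters. So the triple lies in $\vec V$, and its link has the orientation given by the coloring.

\subsection{Realizing AC virtual links}\label{sec:AC}
We need the oriented form of Lemma \ref{lem:tait}. It is known (see \cite[Proposition 5.8]{BCK}), and we include the usual disc-band argument.

\begin{lemma}\label{lem:AC}
Every oriented AC virtual link type is $L(G)$ for some $2$-colored $G$ without isolated vertices.
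\end{lemma}

\begin{proof}
A null-homologous oriented link in an oriented $3$-manifold bounds a Seifert surface. So the type is represented by $\partial M$, where $M\subset\Sigma\times[0,1]$ is a compact oriented surface without closed components. Shrink $M$ to a thin neighborhood of a spine in general position. Then $M$ projects to $\Sigma$ as disjoint discs joined by narrow bands, which may have half-twists and may cross one another. Away from the half-twists, call a point of $M$ positive or negative according to whether the projection preserves or reverses orientation there. Wherever two pieces of band of the same sign cross, turn the upper piece over. This isotopy creates a half-twist on either side of the band crossing.

The projection of $M$ is now a $2$-chain bounded by the diagram $D$ of $\partial M$. Its multiplicity is $\pm1$ on the regions covered once, which we color black. It is $0$ on the other regions, which we color white. The two black corners at a crossing of $D$ have opposite multiplicities, since they lie either on the two sides of a half-twist or on the two pieces of a band crossing. Form $G$ as in Lemma \ref{lem:tait}, and color each vertex by the multiplicity of the region it comes from. This is a $2$-coloring that induces the orientation of $D$. At any isolated vertex, attach a pendant vertex of the opposite color.
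\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Write $L=L(G)$ as in Lemma \ref{lem:AC}. The coloring extends to $\Gamma(\Phi^G)$, since that graph is obtained by replacing edges with paths of odd length and adding pendant vertices. Choose an edge of $G$, with ends $x$ colored $+$ and $y$ colored $-$. Consider the heads of the trees of $\Phi^G$ other than $x$ and $y$. Graft those colored $-$ onto $x$ and those colored $+$ onto $y$. Then graft $y$ onto $x$.

The result is a pair of trees $(T_+,T_-)$ with head $x$, and it is reduced by the proof of Theorem \ref{thmA}. Every new edge joins opposite colors, so $\Gamma(T_+,T_-)$ is $2$-colored. By Lemmas \ref{lem:graft} and \ref{lem:table}, the moves (M1)--(M3) take it back to the $2$-colored graph $G$. By Section \ref{sec:vecV}, the corresponding element $g$ lies in $\vec V$, and $\LV(g)=L$ as oriented link types.
\end{proof}

\section{Future Directions and Open Questions}\label{sec:questions}

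Following \cite{CLM}, let $\operatorname{ind}_V(L)$ be the least number of leaves in a reduced triple realizing $L$. Suppose that $L$ has a checkerboard colored diagram with $c\geq1$ crossings on a closed connected surface $\Sigma$, and that all regions are discs. There are then $c+\chi(\Sigma)$ regions. Exchanging black and white reverses the sign of every edge of the Tait graph. The two leaf counts given by Theorem \ref{thmA} therefore add up to $9c+\chi(\Sigma)$, and
\[
\operatorname{ind}_V(L)\leq \tfrac12\bigl(9c+\chi(\Sigma)\bigr)\leq\tfrac92\,c+1 .
\]

\begin{question}
What is the smallest constant that can replace $9/2$?
\end{question}

A classical link with a $c$-crossing diagram and $m$ split unknotted components has $F$-index at most $12c+m+3$ \cite[Theorem 6.13]{GS}. Exact values for small knots are computed in \cite{Aie26}. The construction above uses a nontrivial permutation even when $G$ is planar, so it does not reprove Jones' theorem for $F$.

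\begin{question}
Is there an equally direct formula for an element of $F$ realizing the link of a given plane Tait graph?
\end{question}

\end{document}
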